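\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{E}}
\newcommand{\Po}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Every stable Jackson network has a Yaglom limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a stable open Jackson network with any number of stations, stopped when it first empties or, more generally, when it first enters a finite set. The Yaglom limit exists from every starting state. The probability of surviving until time $t$ is asymptotic to a constant times $t^{-\chi}e^{-\theta t}$ with $\chi\in\{0,1/2,3/2\}$, which gives the exact tail of the busy period. The Yaglom limit depends on the starting state precisely when $\chi=3/2$ and the bottleneck station is not unique. It is then a mixture of Martin entrance kernels, one for each bottleneck, weighted by the escape probabilities of the conditioned process. This happens for some stopping set if and only if there are several bottlenecks and no two of them are in series.
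\end{abstract}

\begin{flushright}\small
A chain is no stronger than its weakest link.\\ \emph{Proverb}
\end{flushright}

\section{Introduction}

A repair shop has $d$ workstations. Jobs arrive in Poisson streams, receive exponential services, and move at random between stations until they leave. Every station is fast enough to keep up, so now and then the shop runs out of work. A visitor is told that this has not happened for a very long time. What should she expect to find, \emph{and does it matter how the shop looked at the beginning}?

The shop is an open Jackson network. If $X(t)$ is the vector of queue lengths and $\zeta$ is the time at which the network empties, the visitor is asking for the \emph{Yaglom limit}
\begin{equation}\label{yaglom}
\pi_x(y)=\lim_{t\to\infty}\P_x\{X(t)=y\mid \zeta>t\}.
\end{equation}
With one station this is the gambler's ruin problem, treated by Seneta and Vere-Jones~\cite{SVJ}. The limit exists and is the same for every $x$. The tail of $\zeta$ carries a factor $t^{-3/2}$, so the chain is $R$-transient, and for such chains there is no general existence theorem. Kesten~\cite{Kesten} proved one for the half-line, and he built a chain on $\ZZ$ that has no Yaglom limit. Foley and McDonald~\cite{FM} joined two gambler's ruin problems at a hub and found a limit that depends on $x$. Two questions arise. Do Yaglom limits exist in the standard multidimensional models? Do those models remember their starting state?

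We answer both questions for Jackson networks. Let $\nu_j$ be the total arrival rate at station $j$ and $\mu_j$ its service rate. Let $\Gamma_{jj}$ be the mean number of visits to $j$ by a job that starts there. Call the stations that attain
\[
\kappa=\min_j\frac{(\sqrt{\mu_j}-\sqrt{\nu_j})^2}{\Gamma_{jj}}
\]
the \emph{bottlenecks}. Our main result, Theorem~\ref{main}, shows that \eqref{yaglom} exists for every stable network and every $x$, and that $\P_x\{\zeta>t\}$ is asymptotic to a constant times one of
\[
e^{-\theta t}\ \ (\theta<\kappa),\qquad t^{-1/2}e^{-\kappa t},\qquad t^{-3/2}e^{-\kappa t}.
\]
In the first two cases $\pi_x$ does not depend on $x$. In the third, there are linearly independent quasi-stationary distributions $\sigma_i$, one for each bottleneck, and
\[
\pi_x=\sum_i \hat\P_x\{X_i(t)\to\infty\}\,\sigma_i ,
\]
where $\hat\P_x$ is the law of the network conditioned to stay busy forever. The theorem allows any finite stopping set, and it says exactly which networks can remember their starting state. Two identical independent $M/M/1$ queues already do so in light traffic.

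The proof shows that a long survival is spent near the axes of the bottlenecks, so that the network is a hub-and-spoke chain in disguise. Section~\ref{sec:hub} characterizes the Yaglom limits of a general class of hub-and-spoke chains. Section~\ref{sec:jackson} constructs the Lyapunov function that places Jackson networks in this class. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:lit} discusses earlier work. The reader may prefer to begin with Theorem~\ref{main} in Section~\ref{sec:model} and the examples.

\section{Characterizing Yaglom limits of hub-and-spoke chains}\label{sec:hub}

In this section $K$ is an irreducible substochastic matrix on a countably infinite set $S$. Each row and column has finitely many nonzero entries, and $K(x,x)>0$ for all $x$. The killing probability $K_\partial(x)=1-K(x,S)$ vanishes outside a finite set, and the absorption time $\zeta$ is finite almost surely. The letter $C$ denotes constants that may change from line to line.

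\subsection{Standard terms and tools}

Let $G_z(x,y)=\sum_n K^n(x,y)z^n$. Let $R$ be the common radius of convergence of these series, and put $\rho=1/R$. The chain is $R$-transient if $G_R<\infty$, and $R$-recurrent otherwise. A positive function $h$ with $Kh=\rho h$ is $\rho$-harmonic, and a positive measure $\sigma$ with $\sigma K=\rho\sigma$ is $\rho$-invariant. A $\rho$-invariant probability measure is a quasi-stationary distribution (QSD).

Let $F_z(x,y)$ be the generating function of the first time $n\ge1$ at which $X_n=y$. Then
\begin{equation}\label{renewal}
G_z(y,y)=\frac1{1-F_z(y,y)},\qquad G_z(x,y)=F_z(x,y)G_z(y,y)\quad(x\ne y).
\end{equation}
Moreover $F_R(y,y)\le1$ and $F_R(x,y)<\infty$, and an $R$-recurrent chain has only one $\rho$-invariant measure up to multiples~\cite{VJ}. We also use three classical results.

\begin{description}
\item[(T1)] \cite{GF} Let $\tau(w)=\sum_{n\in\ZZ}\tau_nw^n$ be a square matrix function with absolutely summable coefficients, and suppose $\det\tau\neq0$ on $|w|=1$. The Toeplitz operator $f\mapsto(\sum_{n'\ge1}\tau_{n'-n}f(n'))_{n\ge1}$ is Fredholm on $\ell^1$. Its index is the winding number of $\det\tau$.
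\item[(T2)] \cite[Chapter XI]{GGK} If an analytic family of Fredholm operators on a connected open set is invertible at one point, then its inverse is meromorphic.
\item[(T3)] \cite{FO} Suppose a power series of radius $R$ continues analytically across every point of $|z|=R$ except $R$, and near $R$ is a meromorphic function of $s=\sqrt{1-z/R}$. Let $c\ne0$. If the series equals $c/s^2+O(1)$, $c/s+O(1)$ or $c_0-cs+O(s^2)$, then its $n$th coefficient is asymptotic to $c\rho^n$, $c(\pi n)^{-1/2}\rho^n$ or $c(4\pi n^3)^{-1/2}\rho^n$, respectively.
\end{description}

\subsection{Hub-and-spoke chains}

A \emph{skeleton} is a set $\Sigma\subset S$ that is the disjoint union of a finite \emph{hub} $\Sigma_0$ and finitely many \emph{spokes} $\Sigma_i$, $i\in\B$. We allow $\B=\emptyset$. Each spoke is identified with $\NN\times\Phi_i$, where $\NN=\{1,2,\dots\}$ and $\Phi_i$ is a finite set of phases. The \emph{level} of $x=(n,\varphi)$ is $|x|=n$, and $|x|=0$ in the hub. Put $\dist(x,y)=\bigl||x|-|y|\bigr|$ if $x$ and $y$ are in the same spoke, and $\dist(x,y)=|x|+|y|$ otherwise.

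The chain is free to leave the skeleton. Let $T=\inf\{m\ge1:X_m\in\Sigma\}$. Given a positive weight $W$ on $\Sigma$, describe the excursions by
\[
a_m(x,y)=\P_x\{T=m,\ X_m=y\}\,W(y)/W(x),\qquad x,y\in\Sigma .
\]
We compare $a_m$ with nonnegative matrices $a^i_m$ on $\ZZ\times\Phi_i$ that are invariant under shifts of the level. Put $A^i(z)=\sum_m z^ma^i_m$, and define its \emph{symbol} by
\[
A^i(z,w)(\varphi,\varphi')=\sum_{n\in\ZZ}w^nA^i(z)\bigl((0,\varphi),(n,\varphi')\bigr).
\]
For a number $R_*>1$, consider the following conditions.
\begin{description}
\item[(H1)] For some $\beta<1/R_*$ we have $\sum_ya_m(x,y)\le C\beta^m$ for all $x$ and $m$. Also, $a_m(x,y)=0$ if $\dist(x,y)>Cm$.
\item[(H2)] $a_m(x,y)=a^i_m(x,y)$ if $x,y\in\Sigma_i$ and $|x|>Cm$.
\item[(H3)] $A^i(R_*)$ is stochastic and irreducible, and $a^i_1(x,x)>0$ for all $x$. The Perron eigenvalue $\Lambda_i(z,w)$ of the symbol satisfies $\partial_w\Lambda_i=0$ and $\partial_w^2\Lambda_i>0$ at $(R_*,1)$.
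\end{description}
By (H2) and shift invariance, $a^i_m$ inherits the bounds in (H1). So the symbol is analytic near $\{|z|\le R_*,\ |w|=1\}$, and $\Lambda_i$ is analytic near $(R_*,1)$.

\begin{definition}
$K$ is a \emph{hub-and-spoke chain with threshold $R_*$} if there are spokes, a weight on the spokes, and matrices $a^i_m$ satisfying (H3), such that every finite set of states off the spokes lies in a hub for which (H1) and (H2) hold.
\end{definition}

A path \emph{escapes along spoke $i$} if it has three properties. It visits $\Sigma$ infinitely often. Its visits $v$ eventually lie in $\Sigma_i$, with $|v|\to\infty$. For each $\varepsilon>0$, only finitely many visits $v$ are followed by an excursion longer than $\varepsilon|v|$.

\begin{theorem}\label{general}
Let $K$ be a hub-and-spoke chain with threshold $R_*$, and suppose that $\B\ne\emptyset$ or $R<R_*$. Then $1<R\le R_*$. There are a number $\chi$, a $\rho$-harmonic function $\hat h$ and $\rho$-invariant QSDs $\pi_x$ such that, for all $x,y\in S$,
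\begin{equation}\label{asym}
K^n(x,y)\sim \hat h(x)\pi_x(y)\,n^{-\chi}\rho^n,\qquad K^n(x,S)\sim\hat h(x)\,n^{-\chi}\rho^n .
\end{equation}
Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $R<R_*$, $\chi=0$, and $\pi_x$ does not depend on $x$.
\item[(ii)] $R=R_*$, $K$ is $R$-recurrent, $\chi=1/2$, and $\pi_x$ does not depend on $x$.
\item[(iii)] $R=R_*$, $K$ is $R$-transient, and $\chi=3/2$. For each $i\in\B$, the limit of $G_R(v,\cdot)/W(v)$ as $|v|\to\infty$ in $\Sigma_i$ is a positive multiple of a QSD $\sigma_i$. The $\sigma_i$ are linearly independent, and
\[
\pi_x=\sum_{i\in\B}p_i(x)\sigma_i .
\]
Here $p_i(x)$ is the probability that the twisted chain $\hat K(x,y)=RK(x,y)\hat h(y)/\hat h(x)$, started at $x$, escapes along spoke $i$. Also $p_i(x)\to1$ as $|x|\to\infty$ in $\Sigma_i$.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{Away from the threshold}

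Fix a hub and a number $R'\in(R_*,1/\beta)$. For $|z|\le R'$ let $A(z)=\sum_mz^ma_m$. Let $A^0(z)$ be the direct sum of the zero matrix on the hub and the restrictions of the $A^i(z)$ to $\NN\times\Phi_i$. By (H1) and (H2), there is a $\delta>0$ such that
\begin{equation}\label{bounds}
|A(z)(x,y)|\le Ce^{-\delta\dist(x,y)},\qquad |(A(z)-A^0(z))(x,y)|\le Ce^{-\delta(|x|+|y|)} .
\end{equation}
Indeed, only terms with $m\ge\dist(x,y)/C$ contribute to the first quantity, and only terms with $m\ge(|x|+|y|)/C$ contribute to the second. The first bound also holds for $A^i(z)$, and all these bounds hold for the $z$-derivatives.

For $0\le\eta<\delta$, let $\Sp_\eta$ be the space of functions on $\Sigma$ with norm $\sum_x|f(x)|e^{\eta|x|}$. By \eqref{bounds}, $A(z)$ is an analytic family of bounded operators on $\Sp_\eta$, and $A(z)-A^0(z)$ is compact. Put
\[
D_i(z,w)=\det(I-A^i(z,w)).
\]
By (T1), $I-A(z)$ is Fredholm on $\Sp_\eta$ if no $D_i(z,\cdot)$ vanishes on the circle $|w|=e^{-\eta}$. Its index is then the sum of the winding numbers of the $D_i(z,\cdot)$ along that circle.

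Splitting paths at their visits to $\Sigma$ gives, for $|z|<\min(R,R')$,
\begin{equation}\label{calG}
\G_z(x,y):=G_z(x,y)W(y)/W(x)=\sum_{k\ge0}A(z)^k(x,y),\qquad x,y\in\Sigma .
\end{equation}

\begin{lemma}\label{symbol}
$D_i(z,w)\ne0$ for $|z|\le R_*$ and $|w|=1$, except at $(R_*,1)$.
\end{lemma}

\begin{proof}
Suppose $A^i(z,w)r=r\neq0$. The function $f(n,\varphi)=w^nr(\varphi)$ satisfies $f=A^i(z)f$, and $|f|$ attains its maximum at some $x$. Since $A^i(R_*)$ is stochastic, $(z/R_*)^mf(y)=f(x)$ whenever $a^i_m(x,y)>0$. Taking $m=1$ and $y=x$ gives $z=R_*$. By irreducibility $f$ is then constant, so $w=1$.
\end{proof}

\begin{lemma}\label{mero}
The inverse of $I-A(z)$ on $\Sp_0$ is meromorphic on a neighborhood of $\{|z|\le R_*\}\setminus\{R_*\}$, and its entries continue $\G_z$. If $R\le R_*$, the entries have no pole on $\{|z|=R\}\setminus\{R\}$. If $R<R_*$, every entry has a simple pole at $R$.
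\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{symbol}, (T2), \eqref{calG} and $A(0)=0$. Since $K(y,y)>0$, we have $\operatorname{Re}F_z(y,y)<F_R(y,y)\le1$ for $|z|\le R$, $z\neq R$. By \eqref{renewal}, $G_z(x,y)$ is continuous on this set, which excludes poles.

Let $R<R_*$. By Pringsheim's theorem $R$ is a singularity of $G_z(y,y)$, hence a pole. So $F_z(y,y)$ is analytic at $R$, with value $1$ and positive derivative, and the pole is simple. The other entries follow from \eqref{renewal}, because $0<F_R(x,y)<\infty$.
\end{proof}

\subsection{At the threshold}

In this subsection $\B\ne\emptyset$ and $R\ge R_*$. We write $z=R_*(1-s^2)$, with $s$ in a small disc about $0$.

We have $\partial_z\Lambda_i(R_*,1)>0$. By (H3) and the implicit function theorem, the equation $\Lambda_i(z,w)=1$ is equivalent near $(R_*,1)$ to
\[
s^2=b_i^{-2}(w-1)^2+O((w-1)^3)
\]
for some $b_i>0$. Its roots are $w_i(s)$ and $w_i(-s)$, where $w_i$ is analytic, real for real $s$, and
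\[
w_i(s)=1-b_is+O(s^2).
\]
Let $r_i(s)$ be a right eigenvector of $A^i(z,w_i(s))$, and let $l_i(s)$ be a left eigenvector of $A^i(z,w_i(-s))$, both for the eigenvalue $1$. Choose them analytic in $s$, with $r_i(0)$ identically $1$ and $l_i(0)$ the stationary distribution of the phase. For $x=(n,\varphi)\in\Sigma_i$ put
\[
\psi_i(x,s)=w_i(s)^nr_i(s)(\varphi),\qquad \psi^*_i(x,s)=w_i(-s)^{-n}l_i(s)(\varphi),
\]
and let both functions vanish off $\Sigma_i$.

Fix $\eta\in(0,\delta)$ so small that $w=1$ is the only zero of each $D_i(R_*,\cdot)$ in $e^{-\eta}\le|w|\le e^{\eta}$. Define $\T(s):\CC^\B\times\Sp_\eta\to\Sp_\eta$ by
\[
\T(s)(\alpha,f)=(I-A(z))\Bigl(\sum_i\alpha_i\psi_i(\cdot,s)+f\Bigr).
\]
The extension of $\psi_i$ to $\ZZ\times\Phi_i$ is annihilated by $I-A^i(z)$. So \eqref{bounds} gives $(I-A(z))\psi_i(x,s)=O(e^{-\delta|x|})$, uniformly for small $s$. Hence $\T(s)$ is well defined and analytic.

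\begin{lemma}\label{expansion}
For small $s$, $\T(s)$ is Fredholm of index $0$, and its inverse is meromorphic. For $x,y\in\Sigma$ and small $s>0$,
\begin{align}
\G_z(x,y)&=\sum_i\alpha_i(y,s)\psi_i(x,s)+f(x,y,s)\label{col}\\
&=\sum_i\alpha^*_i(x,s)\psi^*_i(y,s)+f^*(x,y,s).\label{row}
\end{align}
Here $(\alpha(y,s),f(\cdot,y,s))=\T(s)^{-1}\one_y$, and $(\alpha^*(x,s),f^*(x,\cdot,s))$ is also meromorphic with values in $\CC^\B\times\Sp_\eta$. In particular, $G_z(x,y)$ is a meromorphic function of $s$ near $0$.
\end{lemma}

\begin{proof}
For small $s$, no $D_i(z,\cdot)$ vanishes on $|w|=e^{-\eta}$, so $\T(s)$ is Fredholm. Let $s>0$. By Lemma~\ref{symbol} we may deform $z$ to $0$, so $D_i(z,\cdot)$ has winding number $0$ along $|w|=1$. Its only zero in $e^{-\eta}\le|w|\le1$ is the simple zero $w_i(s)$. Its winding number along $|w|=e^{-\eta}$ is therefore $-1$. Thus $I-A(z)$ has index $-|\B|$ on $\Sp_\eta$, and $\T(s)$ has index $0$. The index is the same throughout the disc.

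By Lemma~\ref{mero}, $I-A(z)$ is invertible on $\Sp_0$ for all small $s>0$ outside a countable set. For these $s$ we have $e^{-\eta}<w_i(s)<1$, so $\psi_i(\cdot,s)\in\Sp_0\setminus\Sp_\eta$. It follows that $\T(s)$ is injective, hence invertible, and that \eqref{col} holds. By (T2) the inverse is meromorphic, and \eqref{col} extends by continuity.

The transpose of $A(z)$ satisfies \eqref{bounds} with symbols $A^i(z,1/w)^{\mathsf T}$. The zero inside the unit circle is now $1/w_i(-s)$, and the same argument gives \eqref{row}.
\end{proof}

Fix $o\in\Sigma$ and put $g(s)=G_z(o,o)$.

\begin{lemma}\label{positive}
After division by $g(s)$, the functions $(\alpha,f)$ and $(\alpha^*,f^*)$ are analytic at $s=0$. The values $\bar\alpha_i(y)$ and $\bar\alpha_i^*(x)$ of $\alpha_i/g$ and $\alpha_i^*/g$ at $0$ are strictly positive.
\end{lemma}

\begin{proof}
By irreducibility, $\G_z(x,y)/g(s)$ stays between two positive constants as $s\downarrow0$. Being meromorphic, it has a limit $M(x,y)\in(0,\infty)$. Suppose $(\alpha,f)/g$ had a pole at $0$, with leading coefficient $(\tilde\alpha,\tilde f)\neq0$. Then \eqref{col} would give $\sum_i\tilde\alpha_i\psi_i(\cdot,0)+\tilde f=0$. This is impossible, since $\psi_i(\cdot,0)=1$ on $\Sigma_i$ and $\tilde f$ vanishes at infinity. Hence
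\begin{equation}\label{Mlimit}
M(x,y)=\bar\alpha_i(y)+O(e^{-\eta|x|}),\qquad x\in\Sigma_i .
\end{equation}

By Fatou's lemma, $A(R_*)M(\cdot,y)\le M(\cdot,y)$. The chain $A^i(R_*)$ has finitely many phases and mean drift $\partial_w\Lambda_i(R_*,1)=0$, so it is recurrent. Fix $\varphi$ and an integer $k$ with $e^{\eta k}>2$. The first-passage paths from $(k,\varphi)$ to $(0,\varphi)$ have total weight $1$. Finitely many of them, with specified durations of their steps, have total weight above $1/2$. By (H2), their translates far out on the spoke have the same weights under $A(R_*)$. Therefore
\[
M((n+k,\varphi),y)\ge\tfrac12M((n,\varphi),y)>0\qquad\text{for all large }n.
\]
Together with \eqref{Mlimit}, this forces $\bar\alpha_i(y)>0$.

For the starred functions, use $M(x,\cdot)A(R_*)\le M(x,\cdot)$ and the paths from $(0,\varphi)$ to $(k,\varphi)$ that do not return to $(0,\varphi)$. These also have total weight $1$, because the invariant measure of the recurrent chain $A^i(R_*)$ does not depend on the level.
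\end{proof}

\begin{lemma}\label{derivative}
Let $C_i=R_*\,\partial_z\Lambda_i(R_*,1)/b_i>0$. For $x,y\in\Sigma$,
\begin{equation}\label{deriv}
\lim_{s\downarrow0}\ -\frac{\partial_s\G_z(x,y)}{g(s)^2}=\sum_{i\in\B}C_i\,\bar\alpha^*_i(x)\,\bar\alpha_i(y).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$, differentiating the nonnegative series \eqref{calG} gives
\[
\partial_z\G_z(x,y)=\sum_{v,v'}\G_z(x,v)\,\partial_zA(z)(v,v')\,\G_z(v',y).
\]
Divide by $g^2$, and insert \eqref{row} for the first factor and \eqref{col} for the last. The functions $\psi_i$ and $\psi_i^*$ are bounded uniformly in small $s>0$. By Lemma~\ref{positive} and \eqref{bounds}, the terms that involve $f$ or $f^*$ contribute $O(1)$. Replacing $A$ by $A^0$ costs $O(1)$, and so does extending the sum over the level of $v'$ to all of $\ZZ$. What remains is
\[
\sum_i\frac{\alpha_i^*(x,s)\alpha_i(y,s)}{g(s)^2}\ \bigl[l_i(s)\,\partial_zA^i(z,w)\,r_i(s)\bigr]_{w=w_i(s)}\ \sum_{n\ge1}\Bigl(\frac{w_i(s)}{w_i(-s)}\Bigr)^n .
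\]
The bracket tends to $\partial_z\Lambda_i(R_*,1)$, and the geometric series is asymptotic to $1/(2b_is)$. Finally, $\partial_s=-2R_*s\,\partial_z$.
\end{proof}

\subsection{Yaglom limits and escape probabilities}

\begin{proof}[Proof of Theorem~\ref{general}]
\emph{Local asymptotics.} We first show that $K^n(x,y)\sim J(x,y)n^{-\chi}\rho^n$ with $J(x,y)>0$. We may choose the hub so that $x,y\in\Sigma$. If $R<R_*$, the claim holds with $\chi=0$ by Lemma~\ref{mero} and (T3).

Let $R\ge R_*$. The function $1/g=1-F_z(o,o)$ is meromorphic in $s$ and bounded as $s\downarrow0$, so it is analytic at $0$. By \eqref{deriv} with $x=y=o$, its derivative at $0$ is positive. So $g$ is not analytic in $z$ at $R_*$, and $R=R_*$. There are two possibilities.

If $1/g$ vanishes at $0$, then $K$ is $R$-recurrent and $g$ has a simple pole. Hence $G_z(x,y)=c/s+O(1)$ with $c>0$, and (T3) gives $\chi=1/2$.

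Otherwise $K$ is $R$-transient, and $\G_z(x,y)$ is analytic at $s=0$. Lemmas~\ref{positive} and~\ref{derivative} and (T3) give $\chi=3/2$ and
\begin{equation}\label{J}
J(x,y)=\frac1{2\sqrt\pi}\sum_iC_i\,W(x)\alpha^*_i(x,0)\,\frac{\alpha_i(y,0)}{W(y)}>0 .
\end{equation}

In every case $R>1$. For if $R<R_*$, then $K$ is $R$-recurrent, whereas $G_1<\infty$.

\emph{Survival.} Rows and columns of $K$ are finitely supported, so $J(x,\cdot)$ is $\rho$-invariant and $J(\cdot,y)$ is $\rho$-harmonic. Absorption is certain, so every $\rho$-invariant measure $\sigma$ satisfies
\[
\sigma(S)=\sum_{m\ge0}\sigma K^mK_\partial=\frac{\sigma K_\partial}{1-\rho}<\infty .
\]
Put $\hat h(x)=J(x,S)=JK_\partial(x)/(1-\rho)$ and $\pi_x=J(x,\cdot)/\hat h(x)$. Since $K_\partial$ has finite support, $\hat h$ is $\rho$-harmonic and
\[
K^n(x,S)=\sum_{m\ge n}K^mK_\partial(x)\sim\hat h(x)\,n^{-\chi}\rho^n .
\]
This proves \eqref{asym}. In cases (i) and (ii), $K$ is $R$-recurrent, so all the $\pi_x$ coincide. From now on we are in case (iii).

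\emph{The mixture.} Let $v=(n,\varphi)\in\Sigma_i$ and $n\to\infty$. By \eqref{col} and \eqref{row} at $s=0$,
\[
\frac{\alpha_i(y,0)}{W(y)}=\lim\frac{G_R(v,y)}{W(v)},\qquad W(x)\alpha_i^*(x,0)=\lim\frac{G_R(x,v)W(v)}{l_i(0)(\varphi)} .
\]
The right sides do not depend on the hub, and neither does $C_i$. So these limits exist on all of $S$. Again by finite support, the first is $\rho$-invariant and the second is $\rho$-harmonic. Normalize the first to a QSD $\sigma_i$. Then \eqref{J} reads
\[
J(x,y)=\sum_ih_i(x)\sigma_i(y),\qquad \hat h=\sum_ih_i,
\]
where $h_i$ is $\rho$-harmonic and $h_i/W$ is a positive multiple of $\alpha^*_i(\cdot,0)$ on $\Sigma$. Thus $\pi_x=\sum_i(h_i/\hat h)(x)\,\sigma_i$.

For every $y\in\Sigma$, $\T(s)^{-1}\one_y$ is analytic at $0$, so $\one_y$ is in the range of $\T(0)$. This range is closed, and finitely supported functions are dense in $\Sp_\eta$. So $\T(0)$ is onto, and therefore invertible. The first component of $\T(0)^{-1}$ is a continuous map onto $\CC^\B$. Hence the vectors $\alpha(y,0)$, $y\in\Sigma$, span $\CC^\B$, and the $\sigma_i$ are linearly independent.

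\emph{The weights.} Differentiate \eqref{col} at $s=0$ and compare with \eqref{deriv}. For fixed $y$ and for $x\in\Sigma_j$ we get
\[
\sum_iC_i\,\alpha_i^*(x,0)\alpha_i(y,0)=b_j\,\alpha_j(y,0)\,|x|+O(1).
\]
By linear independence, there are constants $c_i>0$ with
\begin{equation}\label{growth}
h_i(x)/W(x)=c_i|x|\,\one\{x\in\Sigma_i\}+O(1),\qquad x\in\Sigma .
\end{equation}
So $h_i/\hat h$ tends to $1$ along spoke $i$, and to $0$ along the other spokes.

Next, differentiate $\G_z(\cdot,y)=\one_y+A(z)\G_z(\cdot,y)$ at $s=0$. This may be done term by term, because \eqref{col} bounds $\G_z(x,y)$ by $Ce^{\delta|x|/2}$ for small complex $s$. Since $dz/ds=0$ at $s=0$, we find that $\partial_s\G_z(\cdot,y)|_{s=0}$ is fixed by $A(R)$. By \eqref{deriv} and linear independence, so is each $h_i/W$, and so is $\hat h/W$. This says that the twisted chain started in $\Sigma$ returns to $\Sigma$ almost surely.

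The twisted chain is transient, so the levels of its visits to $\Sigma$ tend to infinity. The bounded martingales $(h_i/\hat h)(X_n)$ converge. By \eqref{growth}, the visits eventually lie in a single spoke, and this spoke is $\Sigma_i$ with probability $h_i(x)/\hat h(x)$.

It remains to bound the excursions. By \eqref{row} and \eqref{growth}, the twisted chain makes on average $O(1+|v|)$ visits to $v\in\Sigma$. By (H1) and \eqref{growth}, an excursion from $v$ lasts more than $\varepsilon|v|$ steps with probability at most
\[
C\sum_{m>\varepsilon|v|}(R\beta)^m(|v|+m).
\]
The product of these two bounds is summable over $v$. So only finitely many such excursions occur.
\end{proof}

\subsection{Killing on a large set}

Additional killing can always force $R_*$-transience.

\begin{proposition}\label{large}
Let $K$ be a hub-and-spoke chain with threshold $R_*$ and $\B\neq\emptyset$. There is a finite set $B\subset\Sigma$ such that the Green function at $z=R_*$ of the chain killed on $B$ is finite between any two states of $\Sigma\setminus B$.
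\end{proposition}

\begin{proof}
By (H3), we may choose $\eta\in(0,\delta)$ with $\Lambda_i(R_*,e^{-\eta})>1$ for every $i$. Let $r_i$ be a positive right eigenvector for this eigenvalue, with entries at most $1/2$. Put $f=1$ on the hub and $f(n,\varphi)=1-e^{-\eta n}r_i(\varphi)$ on $\Sigma_i$. By \eqref{bounds},
\[
(f-A(R_*)f)(n,\varphi)=\bigl(\Lambda_i(R_*,e^{-\eta})-1\bigr)e^{-\eta n}r_i(\varphi)+O(e^{-\delta n}).
\]
This is positive outside a finite set $B$. If $A_B$ is the restriction of $A(R_*)$ to $\Sigma\setminus B$, then $\sum_kA_B^k(x,y)\le f(x)/(f-A(R_*)f)(y)<\infty$.
\end{proof}

\section{Jackson networks}\label{sec:jackson}

\subsection{The model and the main theorem}\label{sec:model}

Jobs arrive at station $j\in\{1,\dots,d\}$ from outside at rate $\lambda_j\ge0$. When $n$ jobs are present, the station completes services at rate $\mu_j(n)$, where
\[
\mu_j(0)=0,\qquad 0<\mu_j(n)\le\mu_j\ \ (n\ge1),\qquad \mu_j(n)=\mu_j\ \ (n\ge n_0).
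\]
This includes stations with several servers. After service at $j$, a job moves to $k$ with probability $p_{jk}$, and it leaves with probability $p_{j0}=1-\sum_{k=1}^dp_{jk}$. The matrix $P=(p_{jk})$ has spectral radius less than $1$. We put $\Gamma=(I-P)^{-1}$ and assume that $\nu=\lambda\Gamma$ is strictly positive. The queue length process $X(t)$ on $\ZZ_+^d$ has generator $L$, with off-diagonal entries $L(x,y)$.

The following facts are classical~\cite{Kelly}. The network is positive recurrent if and only if it is \emph{stable}, meaning that $\nu_j<\mu_j$ for all $j$. The measure $\varpi(x)=\prod_j\prod_{n=1}^{x_j}(\nu_j/\mu_j(n))$ is stationary. The time reversal with respect to $\varpi$ is a Jackson network with the same $\nu$, the same service rates, and routing matrix $p^*_{jk}=\nu_kp_{kj}/\nu_j$. Its matrix $\Gamma^*$ is given by $\Gamma^*_{jk}=\nu_k\Gamma_{kj}/\nu_j$.

For a stable network put
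\[
\kappa_j=\frac{(\sqrt{\mu_j}-\sqrt{\nu_j})^2}{\Gamma_{jj}},\qquad\kappa=\min_j\kappa_j,\qquad\B=\{i:\kappa_i=\kappa\}.
\]
The stations in $\B$ are the bottlenecks. For $k\ne j$, we say that $k$ and $j$ are \emph{in series}, in this order, if
\[
\Gamma_{kj}=\Gamma_{jj}\qquad\text{and}\qquad\Gamma^*_{jk}=\Gamma_{kk}.
\]
In words, every job at $k$ will later visit $j$, and every job at $j$ has already visited $k$.

Call a finite nonempty set $\Delta\subset\ZZ_+^d$ \emph{admissible} if the network restricted to $S=\ZZ_+^d\setminus\Delta$ is irreducible. Every finite nonempty decreasing set is admissible: to go from $x$ to $y$, first bring in new jobs to reach $x+y$, and then let the old ones leave. Let $\zeta$ be the hitting time of $\Delta$. The choice $\Delta=\{0\}$ gives the time to empty, and so the busy period.

\begin{theorem}\label{main}
Consider a stable Jackson network and an admissible set $\Delta$. There are numbers $\theta\in(0,\kappa]$ and $\chi$, a positive function $\hat h$, and QSDs $\pi_x$ such that, for all $x,y\in S$ and as $t\to\infty$,
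\begin{equation}\label{mainasym}
\P_x\{\zeta>t\}\sim\hat h(x)\,t^{-\chi}e^{-\theta t},\qquad \P_x\{X(t)=y\mid\zeta>t\}\to\pi_x(y).
\end{equation}
The process conditioned on $\zeta>t$ converges in law to the chain $\hat\P_x$ on $S$ with jump rates $L(x,y)\hat h(y)/\hat h(x)$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\theta<\kappa$, $\chi=0$, and $\pi_x$ does not depend on $x$.
\item[(ii)] $\theta=\kappa$, $\chi=1/2$, and $\pi_x$ does not depend on $x$.
\item[(iii)] $\theta=\kappa$ and $\chi=3/2$. There are linearly independent QSDs $\sigma_i$, $i\in\B$, with
\[
\pi_x=\sum_{i\in\B}\hat\P_x\{X_i(t)\to\infty\}\,\sigma_i .
\]
Moreover, $\sigma_i$ is the limit as $n\to\infty$ of $\pi_{ne_i}$. It is also the limit of the Martin entrance kernel along the same axis:
\[
\frac{\sigma_i(y)}{\sigma_i(y')}=\lim_{n\to\infty}\frac{\int_0^\infty e^{\kappa t}\,\P_{ne_i}\{X(t)=y,\ \zeta>t\}\,dt}{\int_0^\infty e^{\kappa t}\,\P_{ne_i}\{X(t)=y',\ \zeta>t\}\,dt}.
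\]
\end{enumerate}
If some two bottlenecks are in series, then (i) holds for every admissible $\Delta$. Otherwise there is a finite set $\Delta_0$ such that (iii) holds for every admissible $\Delta\supset\Delta_0$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] A Jackson network stopped on an admissible set has a Yaglom limit if and only if it is stable.
\item[(b)] For a stable network, the limit depends on the starting state if and only if there are at least two bottlenecks and $\E_xe^{\kappa\zeta}<\infty$.
\item[(c)] This happens for some admissible set if and only if there are at least two bottlenecks and no two of them are in series.
\end{enumerate}
\end{corollary}

\begin{remark}
The rate $\kappa$ and the criterion in (c) are explicit. We do not have closed forms for $\hat h$, for $\pi_x$, or for the rate $\theta$ in case (i). Section~\ref{sec:parallel} shows that even the case that holds can depend delicately on the parameters.
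\end{remark}

Until the proof of the corollary, the network is stable.

\subsection{Twists and time reversals}

For $u\in[0,\infty)^d$ put $f_u(x)=\prod_l(1+u_l)^{x_l}$ and $c=c(u)=(I-P)u$. Since $\lambda\cdot u=\nu\cdot c$, a direct calculation gives
\begin{equation}\label{Lf}
\frac{Lf_u(x)}{f_u(x)}=\sum_jc_j\Bigl(\nu_j-\frac{\mu_j(x_j)}{1+u_j}\Bigr).
\end{equation}
Let $H(u)$ denote the right side with each $\mu_j(x_j)$ replaced by $\mu_j$.

Put $\gamma_j=\sqrt{\mu_j/\nu_j}-1$, so that $\kappa_j=\nu_j\gamma_j^2/\Gamma_{jj}$. Consider the ray $u^j(t)=t\,\Gamma_{\cdot j}/\Gamma_{jj}$, $t\ge0$. On it, $c=(t/\Gamma_{jj})e_j$ and $u_j=t$. Writing $1+t=(1+\gamma_j)w$, we obtain
\begin{equation}\label{ray}
H(u^j(t))=-\kappa_j+\frac{\sqrt{\nu_j\mu_j}}{\Gamma_{jj}}\Bigl(w+\frac1w-2\Bigr).
\end{equation}
The minimum is $-\kappa_j$, attained at $u^j:=u^j(\gamma_j)$.

\begin{lemma}\label{key}
For all $j$ and $k$ we have $\nu_j\gamma_j\gamma_k\ge\kappa\,\Gamma_{kj}$. Equality holds if and only if $j,k\in\B$ and either $k=j$ or $k$ and $j$ are in series. Consequently, for $j\in\B$ we have $u^j_k\le\gamma_k$, with the same cases of equality.
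\end{lemma}

\begin{proof}
The ratios $\Gamma_{kj}/\Gamma_{jj}$ and $\Gamma^*_{jk}/\Gamma_{kk}$ are hitting probabilities. So $\Gamma_{kj}\le\Gamma_{jj}$ and $\nu_k\Gamma_{kj}\le\nu_j\Gamma_{kk}$. Multiplying these inequalities gives
\[
\nu_j\gamma_j\gamma_k=\sqrt{\kappa_j\kappa_k}\,\sqrt{\nu_j\Gamma_{jj}\Gamma_{kk}/\nu_k}\ \ge\ \kappa\,\Gamma_{kj},
\]
with the stated cases of equality. For the last assertion, substitute $\kappa=\nu_j\gamma_j^2/\Gamma_{jj}$.
\end{proof}

Define a polytope and its upper boundary by
\[
\Po=\{u:\ c(u)\ge0,\ u_k\le\gamma_k\text{ for all }k\},\qquad \Po^+=\{u\in\Po:\ u_k=\gamma_k\text{ for some }k\}.
\]
Every $u\in\Po$ is nonnegative, because $u=\Gamma c$.

\begin{lemma}\label{top}
$H\le-\kappa$ on $\Po^+$. If no two bottlenecks are in series, equality can hold only at the points $u^i$, $i\in\B$.
\end{lemma}

\begin{proof}
Let $u\in\Po$ and $u_k=\gamma_k$. From $u_j\le\gamma_j$ we get $\nu_j-\mu_j/(1+u_j)\le-\nu_j\gamma_j$. By Lemma~\ref{key},
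\[
H(u)\le-\sum_jc_j\nu_j\gamma_j\le-\frac{\kappa}{\gamma_k}\sum_j\Gamma_{kj}c_j=-\kappa .
\]
If equality holds and no two bottlenecks are in series, then $k\in\B$ and $c_j=0$ for all $j\ne k$. So $u=u^k$.
\end{proof}

\subsection{A Lyapunov function}

By \eqref{Lf}, $f_u$ has drift $H(u)$ wherever all the stations with $c_j>0$ work at full speed. We let $u$ vary slowly with $x$ so that this is always the case. For an integer $N$, put
\[
\Sigma_i=\{x\in\ZZ_+^d:\ x_i>N,\ x_l\le N\text{ for all }l\ne i\},\qquad i\in\B .
\]

\begin{proposition}\label{lyap}
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is a function $V>0$ with $LV\le CV$ everywhere and $LV\le-(\kappa-\varepsilon)V$ outside a finite set.
\item[(b)] Suppose no two bottlenecks are in series. There are $\varepsilon>0$ and $V>0$ such that, for every sufficiently large $N$, we have $LV\le CV$ everywhere and
\[
LV\le-(\kappa+\varepsilon)V\qquad\text{outside }[0,N]^d\cup\bigcup_{i\in\B}\Sigma_i .
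\]
Moreover, for $i\in\B$, $f_{u^i}\le CV$ everywhere and $V\le Cf_{u^i}$ on $\Sigma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\in\mathbb R^d$ let
\begin{equation}\label{U}
U(\xi)=\max_{u\in\Po}\ \sum_l\bigl[\xi_l\log(1+u_l)-u_l\bigr].
\end{equation}
In the coordinates $\omega_l=\log(1+u_l)$, the condition $c_j\ge0$ reads
\[
p_{j0}e^{-\omega_j}+\sum_kp_{jk}e^{\omega_k-\omega_j}\le1 .
\]
So $\Po$ becomes a compact convex subset of $[0,\infty)^d$. On this set $\sum_l(e^{\omega_l}-1)$ is strongly convex with modulus $1$, and $U$ is its convex conjugate. Hence the maximizer $u(\xi)$ is unique, and $\nabla U=\omega(\xi)$ is bounded and $1$-Lipschitz. We need three properties of the maximizer for $\xi\ge0$.

\emph{First, if $\xi_j<1$ then $c_j(u(\xi))=0$.} Otherwise we could lower $u_j$ slightly and stay in $\Po$, since doing so can only raise the other $c_l$. That would increase the objective in \eqref{U}.

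For the other two properties, note that the derivative of the objective in a direction $v\ge0$ with $v_l\ge1$ is at least
\begin{equation}\label{dir}
\frac{\xi_l}{1+\gamma_l}-\sum_kv_k .
\end{equation}
We use only finitely many directions. So there is an $N_0$ such that \eqref{dir} is positive for each of them when $\xi_l\ge N_0$.

\emph{Second, if $\xi_l\ge N_0$ for some $l$, then $u(\xi)\in\Po^+$.} Otherwise we could move within $\Po$ in the direction $v=\Gamma_{\cdot l}$.

\emph{Third, if $\xi_l\ge N_0$ for some $l\neq i$, then $u(\xi)$ is not in}
\[
O_i=\{u\in\Po:\ c_i(u)>0,\ u_k<\gamma_k\text{ for all }k\ne i\}.
\]
To see this, take $v=\Gamma_{\cdot l}-(\Gamma_{il}/\Gamma_{ii})\Gamma_{\cdot i}$. Then $v_k$ is the mean number of visits to $l$ before reaching $i$, for a job that starts at $k$. So $v\ge0$, $v_i=0$ and $v_l\ge1$. Also $c(v)=e_l-(\Gamma_{il}/\Gamma_{ii})e_i$. From any point of $O_i$, a small step in the direction $v$ therefore stays in $\Po$ and increases the objective.

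Now let $M\ge n_0$ and put
\[
V(x)=\exp\bigl(MU(x/M)\bigr),\qquad u=u(x/M).
\]
For each jump $e$ of the network, $\log V(x+e)-\log V(x)$ differs from $\omega(x/M)\cdot e$ by at most $1/M$. By the first property, $c_j(u)>0$ implies $x_j\ge M$, and so $\mu_j(x_j)=\mu_j$. Thus \eqref{Lf} gives
\begin{equation}\label{LV}
LV(x)/V(x)=H(u(x/M))+O(1/M),\qquad\text{uniformly in }x .
\end{equation}
Part (a) follows from the second property and Lemma~\ref{top}, on taking $M$ large.

For (b), Lemma~\ref{key} shows that $u^i\in O_i$ for $i\in\B$. Each $O_i$ is open in $\Po$. By Lemma~\ref{top}, there is an $\varepsilon>0$ such that $H\le-\kappa-2\varepsilon$ on the compact set $\Po^+\setminus\bigcup_{i\in\B}O_i$. Fix $M$ so that the error in \eqref{LV} is at most $\varepsilon$, and let $N\ge MN_0$. If $x$ lies outside $[0,N]^d\cup\bigcup_{i\in\B}\Sigma_i$, then for every $i\in\B$ there is an $l\ne i$ with $x_l>N$. By the second and third properties, $u(x/M)$ lies in that compact set. This proves the drift inequality.

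Finally, taking $u=u^i$ in \eqref{U} gives $f_{u^i}\le CV$. Also $V(x)\le\prod_l(1+\gamma_l)^{x_l}$, which is at most $Cf_{u^i}(x)$ on $\Sigma_i$.
\end{proof}

\subsection{No two bottlenecks in series}

We now pass to discrete time. Put $\Theta=2\sum_j(\lambda_j+\mu_j)$, let $K$ be the restriction of $I+L/\Theta$ to $S$, and set
\[
R_*=(1-\kappa/\Theta)^{-1}.
\]
The matrix $K$ satisfies the standing assumptions of Section~\ref{sec:hub}.

\begin{proposition}\label{ishub}
If no two bottlenecks are in series, then $K$ is a hub-and-spoke chain with threshold $R_*$ and spokes $\Sigma_i$, $i\in\B$.
\end{proposition}

\begin{proof}
Take $N\geq n_0$ as in Proposition~\ref{lyap}(b), with $\Delta\subset[0,N]^d$. On $\Sigma_i$ the level is $x_i-N$, the phase is the vector of the other coordinates, and $W=f_{u^i}$. The hub is any finite set of states off the spokes that contains $S\cap[0,N]^d$. We put $W=1$ there. Then $V/W$ is bounded above and away from zero on $\Sigma$.

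With $\beta=1-(\kappa+\varepsilon)/\Theta$, we have $KV\le\beta V$ off $\Sigma$ and $KV\le CV$ on $\Sigma$. Hence
\begin{equation}\label{taboo}
\E_x[V(X_m);\ T\ge m,\ \zeta>m]\le C\beta^mV(x),\qquad x\in\Sigma .
\end{equation}
One step changes each coordinate by at most $1$, so (H1) follows.

Let $K_i$ be the analogous chain on $\{x\in\ZZ^d:x_l\ge0\text{ for }l\ne i\}$ in which there is no killing and station $i$ always works at rate $\mu_i$. This chain is invariant under shifts of $x_i$. It is irreducible, because it contains all shifts of the paths of the network. Let $a^i_m$ describe its excursions from the tube $\{x_l\le N\text{ for all }l\ne i\}$, with weight $f_{u^i}$. Where $x_i$ is large, the two chains agree and the tube agrees with $\Sigma$. This gives (H2). It is also clear that $A^i(R_*)$ is irreducible and that $a^i_1(x,x)\geq1/2$.

For real $w$ near $1$, let $f^w=f_{u^i(t)}$ with $1+t=(1+\gamma_i)w$. By \eqref{Lf} and \eqref{ray},
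\[
K_if^w=\varrho(w)f^w,\qquad \varrho(w)=\frac1{R_*}+\frac{\sqrt{\nu_i\mu_i}}{\Theta\Gamma_{ii}}\Bigl(w+\frac1w-2\Bigr).
\]
Fix $m$, shift the starting point far out along the tube, and apply \eqref{taboo} together with the bounds that compare $V$ and $f^1=f_{u^i}$. This shows that, under $K_i$,
\[
\E_x[f^1(X_m);\ T>m]\le C\beta^mf^1(x)
\]
for all $x$ in the tube, with $C$ independent of $m$. In one step, $f^w/f^1$ changes by a factor of at most $e^{C|w-1|}$. So for $w$ near $1$, optional stopping at $T$ applies to the martingale $\varrho(w)^{-m}f^w(X_m)$. That is, $f^w/f^1$ is fixed by $A^i(1/\varrho(w))$.

For $w=1$ this says that $A^i(R_*)$ is stochastic. In general, $f^w/f^1$ is $w^n$ times a positive function of the phase, so
\[
\Lambda_i(1/\varrho(w),w)=1 .
\]
Differentiate this twice at $w=1$. Since $\varrho'(1)=0$, $\varrho''(1)>0$ and $\partial_z\Lambda_i>0$, we obtain $\partial_w\Lambda_i=0$ and $\partial_w^2\Lambda_i>0$. This is (H3).
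\end{proof}

\subsection{Two bottlenecks in series}

When two bottlenecks are in series, a long queue can pass from the first to the second at no extra cost, and the spokes are no longer separated. We show that this makes survival more likely at an exponential scale.

\begin{lemma}\label{lower}
Let $j\in\B$. If $f>0$ on $\ZZ_+^d$ and $Lf\le-\kappa f$ outside a finite nonempty set $B$, then $f_{u^j}\le Cf$.
\end{lemma}

\begin{proof}
Let $0<t<\gamma_j$ and $u=u^j(t)$. By \eqref{Lf} and \eqref{ray}, $Lf_u\ge-\kappa f_u$ everywhere. Let $\tilde L$ be the conservative generator with jump rates $L(x,y)f_u(y)/f_u(x)$. Then $\tilde L(f/f_u)\le0$ outside $B$.

The generator $\tilde L$ is that of a Jackson network, with parameters
\[
\tilde\lambda_l=\lambda_l(1+u_l),\qquad\tilde\mu_l(n)=\mu_l(n)\frac{1+(Pu)_l}{1+u_l},\qquad\tilde p_{lk}=p_{lk}\frac{1+u_k}{1+(Pu)_l}.
\]
Put $u^*=t\,\Gamma^*_{\cdot j}/\Gamma_{jj}$ and $\tilde\nu_l=\nu_l(1+(Pu)_l)(1+u^*_l)$. We check that $\tilde\nu$ solves the traffic equations. We have
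\[
\tilde\lambda_k+\sum_l\tilde\nu_l\tilde p_{lk}=\nu_k(1+u_k)\bigl(1+(P^*u^*)_k\bigr).
\]
For $k\ne j$ this equals $\tilde\nu_k$ because $(Pu)_k=u_k$ and $(P^*u^*)_k=u^*_k$. For $k=j$ it equals $\tilde\nu_j$ because $u_j=u_j^*$ and $(Pu)_j=(P^*u^*)_j$.

Apply Lemma~\ref{key} to the network and to its time reversal, which has the same $\gamma_l$ and $\kappa_l$. It gives $u_l<\gamma_l$ and $u^*_l<\gamma_l$. Hence
\[
\tilde\nu_l/\tilde\mu_l=(\nu_l/\mu_l)(1+u_l)(1+u_l^*)<1 .
\]
So the twisted network is stable and hits $B$ almost surely. It follows that $f/f_u\ge\min_B(f/f_u)$. Now let $t\uparrow\gamma_j$.
\end{proof}

\begin{proposition}\label{series}
If bottlenecks $k$ and $j$ are in series, then $R<R_*$.
\end{proposition}

\begin{proof}
Suppose $R\ge R_*$. Fix $o\in S$. Put $f(x)=F_R(x,o)$ for $x\in S\setminus\{o\}$, and $f=1$ on $\Delta\cup\{o\}$. Then $Kf\le f/R_*$ on $S$. So $Lf\le-\kappa f$ outside some box $B=[0,N]^d$, and $f_{u^j}\le Cf$ by Lemma~\ref{lower}.

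Let $\tau$ be the hitting time of $B$, and fix $x\notin B$. For $v\notin B$ put
\[
m(v)=\E_x\int_0^\tau e^{\kappa t}\,\one\{X(t)=v\}\,dt .
\]
By \eqref{Lf}, $(L+\kappa)f_{u^j}\ge0$ everywhere, and on $\{v_j=0\}$ it is a fixed positive multiple of $f_{u^j}$. The process $e^{\kappa(t\wedge\tau)}f(X(t\wedge\tau))$ is a supermartingale. Dynkin's formula therefore gives
\[
\sum_{v\notin B}m(v)\,(L+\kappa)f_{u^j}(v)\le\sup_t\E_x\bigl[e^{\kappa(t\wedge\tau)}f_{u^j}(X(t\wedge\tau))\bigr]\le Cf(x).
\]
By the equality case of Lemma~\ref{key}, $f_{u^j}(ne_k)=(1+\gamma_k)^n$. Hence
\begin{equation}\label{summable}
\sum_{n>N}m(ne_k)(1+\gamma_k)^n<\infty .
\end{equation}

The complement of $B$ is irreducible, so $m$ is finite and positive there. Put $m=1$ on $B$. Then $mL\le-\kappa m$ outside a finite set. So $m/\varpi$ satisfies the hypothesis of Lemma~\ref{lower} for the reversed network, of which $k$ is also a bottleneck. The lemma gives
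\[
m(ne_k)\ge C^{-1}\varpi(ne_k)(1+\gamma_k)^n .
\]
Since $\varpi(ne_k)\ge(\nu_k/\mu_k)^n=(1+\gamma_k)^{-2n}$, this contradicts \eqref{summable}.
\end{proof}

\subsection{The Yaglom limit of the network}

\begin{proof}[Proof of Theorem~\ref{main}]
If no two bottlenecks are in series, Theorem~\ref{general} applies by Proposition~\ref{ishub}.

If some two are in series, then $R<R_*$ by Proposition~\ref{series}. Choose $R''\in(R,R_*)$. With $\varepsilon$ small, Proposition~\ref{lyap}(a) gives \eqref{taboo} for every sufficiently large finite $\Sigma$, with some $\beta<1/R''$. So $K$ is a hub-and-spoke chain with threshold $R''$ and no spokes, and Theorem~\ref{general}(i) applies.

The stopped network is $K$ run at the epochs of a Poisson process of rate $\Theta$. If $q_n\sim c\,n^{-\chi}\rho^n$, then concentration of the Poisson distribution with mean $\Theta\rho t$ gives
\[
\sum_ne^{-\Theta t}\frac{(\Theta t)^n}{n!}\,q_n\sim c\,(\Theta\rho t)^{-\chi}e^{-\Theta(1-\rho)t}.
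\]
So \eqref{asym} yields \eqref{mainasym} with $\theta=\Theta(1-\rho)$, after $\hat h$ is rescaled. Note that $\theta=\kappa$ exactly when $R=R_*$.

By \eqref{mainasym} and the Markov property, the conditioned process converges to the chain with jump rates $L(x,y)\hat h(y)/\hat h(x)$. This chain is $\hat K$ run at rate $\Theta\rho$. On a path that escapes along spoke $i$, we have $X_i\to\infty$, while the other coordinates return to $[0,N]$ infinitely often. So in case (iii), $p_i(x)=\hat\P_x\{X_i(t)\to\infty\}$. The integrals in (iii) equal $(R_*/\Theta)\,G_{R_*}(ne_i,\cdot)$. The remaining statements in (i)--(iii) now follow from Theorem~\ref{general}.

Finally, suppose no two bottlenecks are in series. Apply Proposition~\ref{large} to the network stopped on $\{0\}$, and put $\Delta_0=B\cup\{0\}$. If $\Delta\supset\Delta_0$ is admissible, the network stopped on $\Delta$ has $G_{R_*}<\infty$. This excludes (i) and (ii).
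\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{mainasym}, case (iii) holds if and only if $\E_xe^{\kappa\zeta}<\infty$. In that case $\pi_{ne_i}\to\sigma_i$, and the $\sigma_i$ are distinct. This proves (b). Part (c) then follows from the last two sentences of Theorem~\ref{main}.

For (a), only necessity remains. A Yaglom limit is a QSD~\cite{vDP}. It charges every state of $S$, and under it $\zeta$ is exponential with finite mean. So $\E_x\zeta<\infty$ for all $x\in S$. Since $\Delta$ is finite, the network is positive recurrent.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two parallel queues}\label{sec:parallel}

Take two independent $M/M/1$ queues, each with arrival rate $1$ and service rate $q^2>1$, and let $\Delta=\{0\}$. Both are bottlenecks, and $\kappa=(q-1)^2$. All three cases of Theorem~\ref{main} occur.

\begin{proposition}
There is a critical load $\ell_c\in(1/2,3/4)$ such that (iii), (ii) or (i) holds according as the load $q^{-2}$ is less than, equal to, or greater than $\ell_c$. So the Yaglom limit depends on the starting state exactly when the load is less than $\ell_c$.
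\end{proposition}

\begin{proof}
Let $\phi$ be a random angle in $[0,\pi]$ with density
\[
\frac2\pi\,\frac{q^2\sin^2\phi}{1+q^2-2q\cos\phi},
\]
and put $Y=1+q^2-2q\cos\phi$. A single queue that starts empty is empty at time $t$ with probability $1-q^{-2}+q^{-2}\E e^{-tY}$; see~\cite{Takacs}. Elementary integration gives
\[
\E Y=q^2,\qquad\E\frac1Y=\frac1{q^2-1},\qquad\E\frac1{Y-\kappa}=\frac1{q-1}.
\]
Let $(\phi',Y')$ be an independent copy of $(\phi,Y)$. For $\vartheta<0$, the function $r(\vartheta)=\int_0^\infty e^{\vartheta t}\P_0\{X(t)=0\}\,dt$ of the unstopped network is
\[
r(\vartheta)=q^{-4}\Bigl[-\frac{(q^2-1)^2}{\vartheta}+2(q^2-1)\,\E\frac1{Y-\vartheta}+\E\frac1{Y+Y'-\vartheta}\Bigr].
\]
Renewal at $0$ gives $2\,\E_{e_1}e^{\vartheta\zeta}=2-\vartheta-1/r(\vartheta)$.

The formula for $r$ continues meromorphically to $\vartheta<\kappa$, and it increases from $-\infty$ on $(0,\kappa]$. The transform of a positive measure is singular at its abscissa of convergence. So if $r(\kappa)>0$, the abscissa is the zero of $r$ in $(0,\kappa)$, and (i) holds. If $r(\kappa)\le0$, the abscissa is $\kappa$, and $\E_{e_1}e^{\kappa\zeta}$ is finite exactly when $r(\kappa)<0$. Thus (iii), (ii) or (i) holds according as
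\[
q^4r(\kappa)=\E\frac1{Y+Y'-\kappa}-(q^2-1)
\]
is negative, zero or positive.

Now $Y+Y'-\kappa=(q-1)^2+2q(2-\cos\phi-\cos\phi')$ increases in $q$, $\phi$ and $\phi'$. The law of $\phi$ increases with $q$ in the likelihood ratio order. So $q^4r(\kappa)$ is continuous and strictly decreasing in $q$. At $q^2=2$ it is negative, because $Y+Y'-\kappa>Y$. At $q^2=4/3$ it is positive, because Jensen's inequality bounds the expectation below by $1/(2q^2)=3/8$.
\end{proof}

\subsection{Queues in series}

Take $d\ge2$ single-server stations in tandem, with arrival rate $\lambda$. Every pair of stations is in series, so by Corollary~\ref{cor} the Yaglom limit never depends on the starting state. If the smallest service rate $\mu$ is shared by two stations, the busy period has a purely exponential tail. Its rate is strictly smaller than $(\sqrt\mu-\sqrt\lambda)^2$, which is the relaxation rate of the same network~\cite{DW}.

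\subsection{Symmetric networks with feedback}

Take $d\ge2$ identical stations with $p_{jk}=p<1/(d-1)$ for $j\ne k$ and $p_{jj}=0$, and assume stability. All stations are bottlenecks. No two are in series, since a job may leave after any service. Let $\Delta=\{x:\sum_jx_j\le m\}$, so that we condition on a long period of congestion. For all large $m$, case (iii) holds. The closed convex hull of the Yaglom limits is then a simplex with $d$ vertices, one for each station.

\section{Literature}\label{sec:lit}

The survey~\cite{vDP} covers the general theory of Yaglom limits and QSDs. Criteria of Lyapunov and Doeblin type~\cite{CV} apply to $R$-positive chains, which for us is case (i). Beyond that case, results for queues have mostly concerned models with one unbounded coordinate. These include single-server queues~\cite{Kyp}, quasi-birth-and-death processes~\cite{Bean}, L\'evy-driven storage~\cite{MPR} and fluid models~\cite{BOP}. Kesten's theorem~\cite{Kesten} is also one-dimensional. Lalley~\cite{Lalley} found the exponents $0$, $1/2$ and $3/2$ for return probabilities of walks on a half-line. We know of no earlier Yaglom limit theorem for general Jackson networks.

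The closest work is that of Foley and McDonald. The hub-and-spoke picture comes from their example in~\cite{FM}, whose lazy version satisfies Theorem~\ref{general} with $\Sigma=S$. They observed that the weights of their mixture are escape probabilities of the $\hat h$-transform. In~\cite{FM2} they gave conditions for such a representation for chains with two Martin entrance points. Theorem~\ref{general} proves the existence of $\hat h$ together with this representation, for any finite number of spokes and for chains that may leave their spokes.

For Jackson networks, Blanc~\cite{Blanc} analyzed the time-dependent behavior of two queues in series, and Dieker and Warren~\cite{DW} found the relaxation time of any number of queues in series. Foss, Miyazawa and Yuan~\cite{FMY} found the exact tail of the busy period of a generalized Jackson network with heavy-tailed services. Theorem~\ref{main} is a counterpart of their result for exponential services.

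The rate $\kappa$ and the functions $f_{u^j}$ appear in Ignatiouk-Robert and Tibi~\cite{IRT}, following~\cite{IR}. They showed that the essential spectral radius is at least $e^{-\kappa}$, and they obtained equality for several classes of networks. Their Lyapunov functions are sums of $d$ exponentials. Proposition~\ref{lyap} uses the whole polytope $\Po$ instead, and what we need from it is the strictly better rate off the spokes.

Several techniques are borrowed. Twisting a network with one saturated station follows McDonald~\cite{McD}. Smoothing an envelope of affine functions is familiar from importance sampling~\cite{DupuisWang}. Adjoining the functions $\psi_i$ to a weighted space is the method of detached asymptotics for elliptic problems~\cite{NP}. Locating a singularity through the derivative of the Green function, as in Lemma~\ref{derivative}, is used by Gou\"ezel and Lalley~\cite{GL} for random walks on groups.

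\end{document}
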